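\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dep}{\operatorname{dep}}

\title{The best and the worst equilibria of the\\ bounded-degree network formation game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform $(n,k)$ \emph{Bounded Degree Network Formation} (BDNF) game, a
model of peer-to-peer and overlay networks, each of $n$ nodes picks $k$
out-going links so as to minimize the sum of its distances to the others.
Laoutaris, Rajaraman, Sundaram and Teng constructed pure Nash equilibria of
diameter about $2\log_k n$, twice what a central designer can achieve. We
remove the factor of 2. For all $n>k\ge 2$ we construct a pure Nash equilibrium
of diameter less than $\log_k n+\log_k\log_k n+6$, whereas no network of
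out-degree $k$ has diameter below $\log_k n-1$. The second-order term is optimal
among networks in which at most $\sqrt n$ nodes have in-degree greater than one.
We also determine how bad an equilibrium can be. For all $n>k\ge2$, the largest
diameter of an equilibrium is $\Theta(\sqrt{n/k})$ and the price of anarchy is
$\Theta(\sqrt{n/k}/\log_k n)$. This improves the previous upper bounds by a
factor of $\sqrt{k\log_k n}$. Finally, we disprove the conjecture that in large
equilibria all but $k$ nodes have in-degree one.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper is about the uniform \emph{Bounded Degree Network Formation} (BDNF)
game of Laoutaris, Rajaraman, Sundaram and Teng~\cite{LRST}. The players are the
$n$ nodes of a directed network. Each of them chooses the endpoints of its $k$
out-going links and pays the sum of its hop distances to all other nodes. The
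resulting network, or \emph{wiring}, is \emph{stable} if it is a pure Nash
equilibrium, that is, if no node can pay less by moving its own links.

The game models neighbor selection in peer-to-peer and overlay systems, where a
node can maintain only a few connections and is free to choose them. A designer
who controls all links can bring every node within about $\log_k n$ hops of
every other, but the nodes may not want to keep the links they are given. The
main theorem of~\cite{LRST} states that stable wirings exist for all $n$ and
$k$, and the wirings built there have diameter about $2\log_k n$. They are trees
whose leaves link back to the top, so a node near the top must go all the way
down before it can enter another branch. We ask whether stability really
requires such a loss, and how large the loss can become when the equilibrium is
not chosen with care.

\subsection{Our Results}
Throughout, $n>k\ge2$, and the constants in asymptotic notation depend on
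neither $n$ nor $k$. (For $k=1$ the only strongly connected wiring is the
cycle.) Our main result concerns the best stable wirings.
\begin{itemize}
\item
For all $n$ and $k$ there is an explicit stable wiring of diameter less than
\[
\log_k n+\log_k\log_k n+6 .
\]
As $\log_k n\to\infty$, both the diameter and the cost of \emph{every} node are
therefore within a factor $1+o(1)$ of the least values possible in any wiring.
The factor in~\cite{LRST} is 2. This result is in Section~\ref{sec:best}.
\end{itemize}
We then study the structure of arbitrary stable wirings.
\begin{itemize}
\item
Every stable wiring has diameter less than $6.3\sqrt{n/k}$, and for all $n$ and
$k$ some stable wiring has average distance $\Omega(\sqrt{n/k})$. The price of
anarchy is thus $\Theta(\sqrt{n/k}/\log_k n)$, which closes the gap left
in~\cite{BBC}. These results are in Section~\ref{sec:worst}.
\item
Only $k$ nodes of our main construction have in-degree greater than one. We show
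that every wiring with at most $\sqrt n$ such nodes has diameter greater than
$\log_k n+\log_k\log_k n-5$. Conjecture~3 of~\cite{LRST} would make this bound
apply to all large stable wirings, but we show that the conjecture fails for
every $k\ge2$. Whether the term $\log_k\log_k n$ is needed in general remains
open. These results are in Section~\ref{sec:indegree}.
\end{itemize}
Section~\ref{sec:open} lists some open questions.

\subsection{Related Work}
The BDNF game is a directed, budgeted relative of the network creation game of
Fabrikant et al.~\cite{FLMPS}. Besides the existence theorem, \cite{LRST} proves
that stable wirings have diameter $O(\sqrt{n\log_k n})$. The closest later work
is by Laoutaris, Poplawski, Rajaraman, Sundaram and Teng~\cite{BBC}, who call
the same game the uniform Bounded Budget Connection game. Their ``Forest of
Willows'' equilibria consist of $k$ complete $k$-ary trees with a path below
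each leaf. With empty paths the diameter is again about $2\log_k n$. They show
that the price of stability is $\Theta(1)$, and that the price of
anarchy~\cite{KP} is $\Omega(\sqrt{n/k}/\log_k n)$ and
$O(\sqrt{n/\log_k n})$.\footnote{In~\cite{Ehsani} this lower bound is quoted with
$\log_k n$ under the square root. The Forest of Willows has social cost of order
at most $n^2\sqrt{n/k}$, which gives the form stated here, and
Theorem~\ref{thm:poa} rules out the larger expression.} To our knowledge these
bounds have not been improved. Demaine and Zadimoghaddam~\cite{DZ} use
advertising to steer the same game to efficient equilibria, and Ehsani et
al.~\cite{Ehsani} study an undirected variant.

Our proofs are self-contained, but several ingredients are borrowed. Trees whose
leaves link back to $k$ hubs come from~\cite{LRST,BBC}, and the use of long paths
to make an equilibrium expensive comes from~\cite{BBC}. Our upper bound on the
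diameter refines the argument of~\cite{LRST}, in which a node links to the
midpoint of a long path. We prune our trees by forbidding long runs of zeros in
the addresses of nodes. That this loses few words is a standard fact in
constrained coding (see, e.g.,~\cite{LY}). For $n\le k^2+k$ we use the partial
line digraphs of Fiol and Llad\'o~\cite{FL}.

\section{Preliminaries and Problem Definitions}
\label{sec:prelim}

\begin{definition}
(Uniform BDNF game) An $(n,k)$-wiring is a directed graph on $n$ nodes in which
each node links to $k$ distinct other nodes. The cost of a node $x$ is
$c(x)=\sum_v d(x,v)$, where $d(x,v)$ is the length of a shortest path from $x$
to $v$, or a large penalty $M$ if there is none. A node is stable if no other
choice of its $k$ links lowers its cost. A wiring is stable if all its nodes
are.
\end{definition}

We take $M\ge n^2$, so that, as in~\cite{LRST}, a node always prefers to reach
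more nodes. The \emph{social cost} is $\sum_x c(x)$. The \emph{price of
stability} and the \emph{price of anarchy} are the smallest and the largest
social cost of a stable wiring, divided by the smallest social cost of any
wiring. The \emph{eccentricity} of $x$ is $\max_v d(x,v)$. We write
$\ell=\lceil\log_k n\rceil\ge2$.

At most $\min\{n,1+k+\dots+k^t\}$ nodes lie within distance $t$ of a given node.
Following~\cite{LRST}, we call the node \emph{utopian} if equality holds for all
$t$. A utopian node has the least possible cost and is therefore stable.

\begin{lemma}
\label{lem:moore}
In any wiring, every node has eccentricity at least $\ell-1$ and cost at least
$\max\{n-1,(\ell-3)n\}$.
\end{lemma}
\begin{proof}
Fewer than $k^{t+1}/(k-1)$ nodes lie within distance $t$, and this is less than
$n$ for $t\le\ell-2$. The cost is clearly at least $n-1$. It is also at least
\[
\sum_{t=0}^{\ell-2}\Bigl(n-\frac{k^{t+1}}{k-1}\Bigr)\ \ge\
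(\ell-1)n-\frac{kn}{(k-1)^2}\ \ge\ (\ell-3)n . \qedhere
\]
\end{proof}

\section{Stable Graphs of Small Diameter}
\label{sec:best}
We keep the layout of $k$ trees whose leaves link back to the roots, but we prune
the trees so that every node has a leaf about $\log_k\log_k n$ steps below it.
The pruning is sparse enough to add only one level. We first describe the
construction. We then prove that it is stable for a whole class of tree shapes,
which will be used again in Section~\ref{sec:worst}, and finally we bound its
diameter.

\subsection{Description of the construction}
\label{sec:description}
In all our rooted trees a node has at most $k$ children. It is a \emph{leaf} if
it has none, \emph{full} if it has $k$, and \emph{partial} otherwise. We write
$T_u$ for the subtree rooted at $u$.

\medskip\noindent\textbf{The blocks:} A rooted tree with $s$ nodes is a
\emph{block} if it has the following two properties. Here the \emph{level} of a
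node is its distance from the root.
\begin{itemize}
\item[(B1)] Every partial node has a leaf among its children. If $k=2$, there is
at most one partial node.
\item[(B2)] Every node $u$ at level $t\ge1$ satisfies $(t+2)|T_u|<2s$.
\end{itemize}
Note that (B2) always holds when $u$ is a leaf, since then $t+2\le s+1<2s$.

\medskip\noindent\textbf{The forest:} We arrange the $n$ nodes into $k$ trees,
whose roots we call \emph{hubs}.

For $k\ge3$ we fix a number $p$ with $3\le p\le k$. Each hub gets as children the
roots of $p$ nonempty blocks, and one additional leaf if $p<k$. The $pk$ blocks
have sizes $a$ or $a+1$ for some $a\ge1$, and the larger ones are spread so that
the sizes of the $k$ trees differ by at most one. This is possible for
$n\ge k^2+k$ if $p=k$, and for $n\ge k(p+2)$ if $p<k$.

For $k=2$ we assume $n\ge9$ and give each hub two blocks. Their sizes are as
follows.
\[
\begin{array}{l|c|c}
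n-2 & \text{first tree} & \text{second tree}\\ \hline
4a & a,\ a & a,\ a\\
4a+1,\ a\text{ odd} & a+1,\ a & a,\ a\\
4a+1,\ a\text{ even} & a+1,\ a+1 & a,\ a-1\\
4a+2 & a+1,\ a & a+1,\ a\\
4a+3 & a+1,\ a+1 & a+1,\ a
\end{array}
\]
The \emph{depth} $\dep(v)$ is the number of nodes on the tree path from the hub
of $v$ to $v$. Thus hubs have depth 1, and a node at level $t$ of a block has
depth $t+2$.

\medskip\noindent\textbf{The links:} Fix a node $x$. We say that $u\ne x$
\emph{covers} $v$ if $v\in T_u$ and the tree path from $u$ to $v$ avoids $x$. The
\emph{value} of $u$ for $x$ is $\dep(u)$ times the number of nodes that $u$
covers. If $x$ has $q$ children, it links to them and to the $k-q$ hubs other
than itself that have the largest value for $x$, with ties broken arbitrarily. In
particular, a leaf links to all $k$ hubs. We call the result a \emph{hub wiring}.
It is strongly connected, since every node reaches a leaf. By (B2),
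\begin{equation}
\label{eq:value}
\text{every node in a block of size $s$ has value at most $2s$.}
\end{equation}

\medskip\noindent\textbf{The pruned trees:} Fix $h\ge2$. A word over
$\{0,\dots,k-1\}$ is \emph{live} if it has no $h$ consecutive zeros after its
first letter. The empty word is live, and so is every prefix of a live word. We
order the live words by length, and words of equal length by the \emph{last}
position in which they differ. To build the tree $P_h(s)$, start with the empty
word as the root and go through the live words $y$ in order. For each $y$, add
the children $y0,y1,\dots,y(k-1)$ one at a time. Stop as soon as there are $s$
nodes. Our stable graph is the hub wiring whose blocks are such trees, with $p=k$
if $k\ge3$.

\subsection{Stability of hub wirings}
\label{sec:stability}

\begin{theorem}
\label{thm:hub}
Every hub wiring is stable.
\end{theorem}

A node other than a hub has only one incoming link, from its parent. Hence no
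node gains by dropping a link to a child, and full nodes are stable. Let $x$ have
$q<k$ children. We need only consider strategies in which $x$ links to its
children and to a set $S$ of $k-q$ further nodes. We compare their distances with
the baseline
\[
b(v)=\begin{cases}\dep(v)-\dep(x)& \text{if } v\in T_x,\\
\dep(v)+1&\text{otherwise.}\end{cases}
\]
The \emph{saving} of $S$ on $v\ne x$ is $b(v)$ minus the distance from $x$ to $v$
under $S$. Minimizing the cost of $x$ is the same as maximizing the total saving.

\begin{lemma}
\label{lem:saving}
Let $x$ and $S$ be as above.
\begin{itemize}
\item[(a)] The saving on $v$ is at most the largest depth of a node of $S$ that
covers $v$, and at most $0$ if there is no such node. So the total saving is at
most the sum of the values of the nodes of $S$.
\item[(b)] If $S$ is the set of hubs prescribed by the construction, equality
holds throughout (a). In particular, a leaf $x$ has $d(x,v)=\dep(v)$ for all
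$v\ne x$.
\item[(c)] Let $x$ be a leaf, and call a tree \emph{slow} if its hub is neither
in $S$ nor an out-neighbor of a node of $S$. The saving on a node of a slow tree
that is not covered by any node of $S$ is at most $-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a shortest path from $x$ to $v$ under $S$. (If there is none, (a) and
(c) are clear.) If it uses only tree links, then $v\in T_x$ and its length is
$b(v)$. Otherwise let its last non-tree link end at $u$. From $u$ the path
descends to $v$ without meeting $x$. If that link is the first on the path, then
$u\in S$ covers $v$, and the length is $1+\dep(v)-\dep(u)\ge b(v)-\dep(u)$. If it
is not, then $u$ is the hub of $v$ and is reached after at least two steps, so
the length is at least $\dep(v)+1\ge b(v)$. In the situation of (c), the hub is
reached after at least three steps. This proves (a) and (c).

For (b), the nodes of $T_x$ are reached along the tree, and a node $v$ covered by
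a hub in $S$ is reached in $\dep(v)$ steps. If any other node $v$ remains, then
$x$ is partial. It has a leaf child, through which it reaches $v$ in $\dep(v)+1$
steps.
\end{proof}

By (a) and (b), the node $x$ is stable if the following condition holds:
\begin{equation}
\label{eq:criterion}
\text{each hub that $x$ links to has at least the value of every non-hub.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hub} for $k\ge3$]
By~\eqref{eq:value}, non-hubs have value at most $2a+2$. The $k-1$ hubs of the
trees not containing $x$ have value at least $pa+1\ge2a+2$. A partial node links
to at most $k-1$ hubs, so it satisfies~\eqref{eq:criterion}. A leaf $x$ also
links to its own hub, whose value is the size of its tree minus one. This is at
least $2a+2$ unless $p=k=3$, $a=1$, and the tree of $x$ has four nodes.

In this last case every tree has four or five nodes. We claim that $j$ links into
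a tree whose hub has value $H$ save at most $H+3(j-1)$ on that tree. For $j=0$
this holds because $H\ge3$. In a tree with four nodes the non-hubs have value 2,
and the claim follows. In a tree with five nodes the values are $5,4,3,2,2$. The
claim follows by adding values, unless the nodes of values 5 and 4 are both
chosen. But by Lemma~\ref{lem:saving}(a) these two together account for a saving
of at most $3\cdot1+2\cdot2\le5+3$. Summing the claim over the three trees bounds
the total saving by the sum of the three hub values, which is the current saving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hub} for $k=2$]
Let $\sigma=\lceil(n-2)/4\rceil\le(n+1)/4$ be the largest block size. Since
$n\ge9$, the table shows that the sizes $s,s'$ of the two blocks of a tree, in
either order, satisfy
\begin{equation}
\label{eq:sizes}
s\le 2s'\qquad\text{and}\qquad \sigma\le s+s'.
\end{equation}

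First let $x$ be partial. By (B1), $|T_x|=2$ and the block of $x$ has even size.
The tree of $x$ then has at most one node more than the other tree, so $x$ links
to the hub of the other tree. In every row of the table but the second, that tree
has at least $2\sigma$ nodes, and~\eqref{eq:criterion} follows
from~\eqref{eq:value}. In the second row, $x$ lies in the block of size $a+1$ and
the other hub has value $2a+1$. The root of the block of $x$ has value $2(a-1)$.
The other nodes of that block have value at most $2a+1$ by (B2), and those of the
remaining blocks at most $2a$. So~\eqref{eq:criterion} holds again.

Now let $x$ be a leaf. Let the hubs $\eta,\eta'$ have values $H,H'$. The current
saving is $H+H'=n-1$. The value of a hub is at least the total size of its two
blocks, so $H,H'\ge\sigma$. Write $s(u)$ for the size of the block containing
$u$. We use two estimates. First, if $u$ is not full, then
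\begin{equation}
\label{eq:nonfull}
(\dep(u)-1)\,|T_u|\le s(u).
\end{equation}
Indeed, let $u$ be at level $t$. If $u$ is a leaf, \eqref{eq:nonfull} says
$t+1\le s(u)$. If $u$ is partial, it says $2t+2\le s(u)$, which holds because the
$t$ nodes above $u$ in its block are full. Second, a non-hub $u$ has
$(\dep(u)+1)|T_u|\le\frac32\dep(u)|T_u|\le3s(u)$. So by
Lemma~\ref{lem:saving}(a) and (c), the saving on a slow tree, say that of
$\eta'$, is at most
\begin{equation}
\label{eq:slow}
-H'+\sum_{u\in S\cap T_{\eta'}}3s(u).
\end{equation}
Up to exchanging $\eta$ and $\eta'$, there are three kinds of deviation.

\emph{Case 1: $S=\{\eta,u\}$, where $u$ is a non-hub in the tree of $\eta$.} The
saving on this tree is at most $H+(\dep(u)-1)|T_u|$. If $u$ is not full, the total
is at most $H+\sigma\le H+H'$ by~\eqref{eq:nonfull}. If $u$ is full, the other
tree is slow, and the total is at most $H+2\sigma-H'\le H+H'$.

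\emph{Case 2: $S=\{\eta,u\}$, where $u$ is a non-hub in the tree of $\eta'$.} If
$u$ is a leaf, its value is at most $s(u)+1\le H'$. Otherwise $u$ is full, or it
is partial and links to $\eta$. The tree of $\eta'$ is then slow, and the total
is at most $H+3s(u)-H'$. This is at most $H+H'$, because $3s(u)\le2H'$
by~\eqref{eq:sizes}.

\emph{Case 3: $S$ contains no hub.} If both nodes of $S$ are full, both trees are
slow, and by~\eqref{eq:slow} the total is at most $6\sigma-(n-1)\le n-1$.
Otherwise some $u\in S$ is not full. By~\eqref{eq:nonfull} its value is at most
$s(u)+|T_u|\le\sigma+2$, so the total is at most $3\sigma+2$. This is at most
$n-1$ for $n=9,10$ (where $\sigma=2$), for $n=12,13,14$ (where $\sigma=3$), and
for $n\ge15$. For $n=11$ the block sizes are $3,3,2,1$, so $s(u)+|T_u|\le4$ and
the total is at most $4+6=n-1$.
\end{proof}

\subsection{Existence of stable graphs of small diameter}
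\label{sec:exist}
We can now state our main result.

\begin{theorem}
\label{thm:main}
For all $n>k\ge2$ there is a stable $(n,k)$-wiring whose diameter is less than
$\log_k n+\log_k\log_k n+6$. Its diameter is also at most $2\ell-1$, and its
average distance is at most $\ell+3$, where $\ell=\lceil\log_k n\rceil$.
\end{theorem}

The proof needs two facts about the pruned trees and a separate treatment of
small $n$.

\begin{lemma}
\label{lem:block}
For all $h\ge2$ and $s\ge1$, the tree $P_h(s)$ is a block.
\end{lemma}
\begin{proof}
Only the last word to receive children can be partial, and its children are
leaves. This gives (B1).

For (B2), let $u$ be a non-leaf at level $t\ge1$. Then $u$ is live, and all
shorter live words are full. Let $u'$ be a live word of length $t$, and assume
that $t=1$ or that $u'$ ends in a nonzero letter. We claim that
\begin{equation}
\label{eq:compare}
|T_{u'}|\ge|T_u|-k .
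\end{equation}
Let $uz_1,\dots,uz_m$ be the non-leaves of $T_u$ in order, so that
$|T_u|\le1+km$. By the assumption on $u'$, each $u'z_i$ is live. For $i<m$ the
word $u'z_i$ precedes $uz_m$, since the comparison is decided by the suffixes
$z_i\neq z_m$. Hence $u'z_i$ is full, and $|T_{u'}|\ge1+k(m-1)$. This
proves~\eqref{eq:compare}.

If $t=1$, apply~\eqref{eq:compare} to a sibling $u'$ of $u$. Counting also the
root and its other $k-2$ children, we get $s\ge2|T_u|-1$. We also have
$s\ge|T_u|+2$, and adding the two gives $2s>3|T_u|$.

If $t\ge2$, let $y$ be any live word of length $t-1$. It is full and $y1$ is
live, so $|T_y|\ge k+|T_{y1}|\ge|T_u|$. There are at least $t$ such words $y$,
namely the words over $\{0,1\}$ with at most one zero. Their subtrees are disjoint
and miss the root. Thus $2s>2t|T_u|\ge(t+2)|T_u|$.
\end{proof}

\begin{lemma}
\label{lem:height}
Every node of $P_h(s)$ has a leaf at most $h+1$ steps below it. If $s\le k^t$ and
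$1\le t\le k^h$, then $P_h(s)$ has height at most $t+1$. If moreover $t\le h+1$,
the height is at most $t$.
\end{lemma}
\begin{proof}
Every non-leaf $y$ is live and has the child $y0$. Since $y0^{h+1}$ is not live,
the first claim follows.

Let $L_j$ be the number of live words of length $j$. For $j\le h$ we have
$L_j=k^j$. Now let $h<j\le k^h$. In a word of length $j$ that is not live, the
first forbidden run either starts at position 2, or starts at one of the
positions $3,\dots,j-h+1$ right after a nonzero letter. Since $1\le2(1-1/k)$, the
fraction of such words is at most
\[
k^{-h}\bigl(1+(j-h-1)(1-1/k)\bigr)\le(1-1/k)\,j\,k^{-h}\le1-1/k .
\]
So $L_j\ge k^{j-1}$ for all $j\le k^h$. If the height exceeds $j+1$, then all live
words of length $j$ are full, and $s>kL_j$. Taking $j=t$ gives the second claim,
and taking $j=t-1$ gives the third.
\end{proof}

\begin{lemma}
\label{lem:small}
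If $k<n\le k^2+k$, or if $k=2$ and $n\in\{7,8\}$, there is a stable
$(n,k)$-wiring of diameter at most 3.
\end{lemma}
\begin{proof}
For $n\le k^2+k$ we take a partial line digraph~\cite{FL} of the complete
digraph. Choose as nodes $n$ ordered pairs of distinct elements of
$\{0,\dots,k\}$, so that every element ends some chosen pair. For each $l\ne j$,
the node $(i,j)$ links to $(j,l)$ if that pair was chosen, and to some chosen pair
ending in $l$ otherwise. Every pair ending in $l$ links to every pair starting
with $l$. So the diameter is at most 2, and all nodes are utopian.

For $(n,k)=(7,2)$, link $i\in\mathbb Z_7$ to $i+1$ and $i+3$. Each node has
eccentricity 3 and cost 11, one more than a utopian node. To become utopian it
would need two disjoint translates of $\{0,1,3\}$, and there are none.

For $(n,k)=(8,2)$, take nodes $u_i,v_i$ with $i\in\mathbb Z_4$. Link $u_i$ to
$u_{i+1}$ and $v_i$, and link $v_i$ to $u_{i-1}$ and $u_{i+1}$. The diameter is 3.
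Each $v_i$ is utopian, with cost 13, and each $u_i$ has cost 14. The node $u_0$
must keep its link to $v_0$. To become utopian it would need a second target $w$
such that neither $w$ nor an out-neighbor of $w$ lies in $\{u_0,u_1,u_3\}$. But
every node together with its out-neighbors includes two of the
$u_i$.\footnote{We cannot simply quote~\cite{LRST} for small $n$. In the
$(8,2)$-wiring prescribed there, the sibling of the leaf that links to the two
roots can lower its cost from 14 to 13, by moving its link from its parent to that
leaf.}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:small} we may assume $n>k^2+k$, so that $\ell\ge3$, and also
$n\ge9$. Let $h=\max\{2,\lceil\log_k\log_k n\rceil\}$. Take the hub wiring with
$k$ blocks below each hub, all of the form $P_h(s)$. It is stable by
Lemma~\ref{lem:block} and Theorem~\ref{thm:hub}.

Each block has at most $\lceil(n-k)/k^2\rceil\le k^{\ell-2}$ nodes, and
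$\ell-2\le k^h$. By Lemma~\ref{lem:height}, all depths are at most $\ell+1$. Let
$\lambda(x)$ be the number of steps from $x$ down to a nearest leaf. The same
lemma gives $\lambda(x)\le h+2$ for all nodes, hubs included. Passing through that
leaf and using Lemma~\ref{lem:saving}(b), we obtain
\[
d(x,v)\le\lambda(x)+\ell+1\le\ell+h+3<\log_k n+\log_k\log_k n+6 .
\]
If $\ell\ge h+4$, then $\ell+h+3\le2\ell-1$. If $\ell\le h+3$, the last part of
Lemma~\ref{lem:height} shows that all depths are at most $\ell$, and the diameter
is again at most $(\ell-1)+\ell$.

Finally, let $N_j$ be the number of nodes with $\lambda\ge j$. For $j\ge2$ such a
node has no leaf child. So it is full, and its $k$ children have $\lambda\ge j-1$.
Hence $N_j\le N_{j-1}/k$ and $\sum_x\lambda(x)=\sum_{j\ge1}N_j\le2n$. The average
distance is therefore at most $\ell+3$.
\end{proof}

Comparing with Lemma~\ref{lem:moore} gives the following.

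\begin{corollary}
\label{cor:main}
The optimal social cost is $\Theta(n^2\log_k n)$, and the price of stability is
$1+O(1/\log_k n)$. In the wiring of Theorem~\ref{thm:main}, the cost and the
eccentricity of every node are within a factor
\[
1+O\Bigl(\frac{1+\log_k\log_k n}{\log_k n}\Bigr)
\]
of the least values that any node has in any $(n,k)$-wiring.
\end{corollary}

The averaging argument behind the price of stability works for unpruned trees as
well. The pruning is needed for the bounds on the diameter and on each individual
node.

\section{Properties of Stable Graphs}
\label{sec:properties}

\subsection{The largest diameter and the price of anarchy}
\label{sec:worst}
The diameter bound of~\cite{LRST} lets a node link to another node $r$ and then
use the shortest paths of $r$, at an extra cost of $n$. We observe that it can
instead copy most of the links of $r$, which brings the extra cost down to
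$O(n/k)$.

\begin{lemma}
\label{lem:copy}
Every stable wiring is strongly connected. Moreover, let $r$ be a node of
eccentricity $e$ in a stable wiring, and let $x$ be a leaf of a shortest path tree
from $r$. Then $c(x)\le c(r)+n/k$. If $d(r,x)=e$, then also
$c(x)\le c(r)+2n/k-e^2/4$.
\end{lemma}
\begin{proof}
Suppose that the wiring is not strongly connected, and let $C$ be a strongly
connected component that no link leaves. Take a shortest path tree of $C$. A leaf
of this tree can link to its root and to a node outside $C$. It then reaches more
nodes than before, contradicting stability.

Let $T$ be the given tree from $r$. The root has $k$ children, and the $j$ smallest
of their subtrees contain at most $jn/k$ nodes together. For $j\in\{1,2\}$, let
$x$ link to $r$ and to the roots of the other $k-j$ subtrees, omitting $x$ itself
if it is one of them. Unused links may be placed arbitrarily. All links of $T$
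survive, because $x$ is a leaf. So $x$ reaches each $v\ne r,x$ within $d(r,v)$
steps, or within $d(r,v)+1$ steps if $v$ is in one of the $j$ smallest subtrees.
It reaches $r$ in one step. Its new cost is therefore at most
\[
c(r)+jn/k-(d(r,x)-1).
\]
Taking $j=1$ proves the first inequality. It also proves the second when $e=1$,
since $n/k>1$.

Now let $d(r,x)=e\ge2$ and $j=2$, so that $x$ has a link to spare. Let
$r=v_0,\dots,v_e=x$ be the path in $T$, and point the spare link to $v_i$, where
$i=\lceil e/2\rceil$. This lowers our estimate by at least $i-1$ for each of
$v_i,\dots,v_{e-1}$. The second inequality follows, because
\[
(i-1)(e-i)+(e-1)=i(e-i)+(i-1)\ge e^2/4. \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:diameter}
Every stable $(n,k)$-wiring has diameter at most
$(\sqrt8+\sqrt{12})\sqrt{n/k}<6.3\sqrt{n/k}$.
\end{theorem}
\begin{proof}
Let $r^*$ be a node of least cost $c^*$, and let $T$ be a shortest path tree from
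$r^*$. By the second inequality of Lemma~\ref{lem:copy}, the eccentricity $e$ of
any node $r$ satisfies
\[
e^2/4\le c(r)-c^*+2n/k .
\]
So $T$ has height at most $\sqrt{8n/k}$. By the first inequality, each leaf of $T$
has cost at most $c^*+n/k$, and hence eccentricity at most $\sqrt{12n/k}$. From any
node we can walk down $T$ to a leaf, and from there to any destination.
\end{proof}

Long paths give a matching lower bound, as in the Forest of Willows~\cite{BBC}.
Theorem~\ref{thm:hub} lets us carry this out for all $n$ and $k$.

\begin{lemma}
\label{lem:deep}
There is an absolute constant $s_0$ such that, for all $k\ge2$ and $s\ge s_0$, some
block of size $s$ has average level $\Omega(\sqrt s)$.
\end{lemma}
\begin{proof}
A \emph{caterpillar} of size 1 is a single node, and one of size 2 is a node with
a leaf child. For $m\ge3$, a caterpillar of size $m$ is a node with two children,
a leaf and the root of a caterpillar of size $m-2$.

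Let $g=\lfloor\frac12\log_2 s\rfloor$ and take a complete binary tree of height
$g$. If $k\ge3$, give each of its inner nodes an additional leaf child. Make each
of the $2^g$ bottom nodes of the binary tree the root of a caterpillar. Starting
from size 1, enlarge the caterpillars in turn by two nodes at a time, and by one
node in the last step if necessary, until there are $s$ nodes in all. The sizes of
the caterpillars differ by at most 2 and lie between $\sqrt s-4$ and $2\sqrt s+2$.
At most one of them is even. So (B1) holds.

We check (B2) for a non-leaf $u$ at level $t\ge1$. Suppose that $t\le g$. The $2^t$
nodes of the binary tree at that level have subtrees whose sizes differ by at most
$2^{g-t+1}$. Hence $|T_u|\le(s+2\sqrt s)/2^t$ and
$(t+2)|T_u|\le\frac32(s+2\sqrt s)$. If instead $t=g+j$ and $u$ lies in a
caterpillar of size $m$, then
\[
(t+2)|T_u|=(g+j+2)(m-2j)\le(m+2g+4)^2/8\le(1/2+o(1))\,s .
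\]
Both bounds are below $2s$ for large $s$.

The caterpillars contain all but at most $2\sqrt s$ nodes. Each has
$\Omega(\sqrt s)$ nodes and at most two on each level, so the average level is
$\Omega(\sqrt s)$.
\end{proof}

\begin{theorem}
\label{thm:poa}
For all $n>k\ge2$, the largest diameter of a stable $(n,k)$-wiring is
$\Theta(\sqrt{n/k})$, the largest social cost is $\Theta(n^2\sqrt{n/k})$, and the
price of anarchy is $\Theta(\sqrt{n/k}/\log_k n)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:diameter} and Corollary~\ref{cor:main}, it suffices to find a
stable wiring of social cost $\Omega(n^2\sqrt{n/k})$. If $n/k$ is below a
sufficiently large constant, the wiring of Theorem~\ref{thm:main} will do.
Otherwise take the hub wiring made of the blocks of Lemma~\ref{lem:deep}, with
$p=3$ if $k\ge3$. It is stable by Theorem~\ref{thm:hub}. Its blocks have size
$\Theta(n/k)$ and contain all but at most $2k$ nodes. By
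Lemma~\ref{lem:saving}(b), each leaf $x$ has cost
$\sum_{v\ne x}\dep(v)=\Omega(n\sqrt{n/k})$. There are fewer nodes with two or more
children than leaves, and every node with one child is the parent of a leaf. So at
least $n/3$ nodes are leaves, and the bound follows.
\end{proof}

\subsection{In-degrees}
\label{sec:indegree}
Call a node a \emph{junction} if its in-degree is at least 2. A hub wiring has at
most $k$ junctions. We show that the term $\log_k\log_k n$ in
Theorem~\ref{thm:main} cannot be avoided by any wiring with few junctions, whether
stable or not.

\begin{theorem}
\label{thm:lower}
A strongly connected $(n,k)$-wiring with $m<n$ junctions has diameter
\[
\Delta>\log_k n+\log_k\log_k(n/m)-4 .
\]
In particular, if $m\le\sqrt n$, then $\Delta>\log_k n+\log_k\log_k n-5$.
\end{theorem}
\begin{proof}
Let $P$ be the transition matrix of the walk that follows a uniformly random
out-going link. Let $\pi$ be its stationary distribution, and let $\pi_0$ be the
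least entry of $\pi$. For all $u,v$ we have $k^tP^t(u,v)\ge1$ at $t=d(u,v)$.
Therefore
\[
1\le\sum_u\pi(u)\sum_{t=0}^{\Delta}k^tP^t(u,v)=\pi(v)\sum_{t=0}^\Delta k^t ,
\]
which gives $\pi_0>k^{-\Delta-1}$.

The average in-degree is $k$, so $m\ge1$. By strong connectivity, every cycle then
contains a junction. Hence the links that enter non-junctions form a spanning
forest rooted at the $m$ junctions. We define $T_v$ and $\dep(v)$ in this forest,
with the roots at depth 1. A child has exactly $1/k$ of the stationary probability
of its parent. If $T_v$ has height $j$, it follows that
$\pi(v)\ge k^j\pi_0\ge\pi_0|T_v|/2$. Summing over $v$, we get
\[
1\ge\frac{\pi_0}2\sum_v|T_v|=\frac{\pi_0}2\sum_v\dep(v).
\]
Put $\Lambda=\log_k(n/m)$. For each integer $j$ with $0\le j\le\Lambda-1$, at most
$mk^j\le n/2$ nodes have depth at most $j$. So
$\sum_v\dep(v)\ge\max\{n,\lfloor\Lambda\rfloor n/2\}\ge n\Lambda/4$. Altogether
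$k^{\Delta+1}>n\Lambda/8\ge n\Lambda/k^3$.
\end{proof}

Conjecture~3 of~\cite{LRST} asserts that, for each $k\ge2$ and all large $n$, all
but $k$ nodes of a stable wiring have in-degree one. This is not the case.

\begin{theorem}
\label{thm:conjecture}
For all $k\ge2$ and $j\ge2$ there is a stable wiring with
$n=(k^j+1)(k+k^2+\dots+k^j)$ nodes, of which $k(k^j+1)>\sqrt n$ have in-degree
$k^j$.
\end{theorem}
\begin{proof}
Form $k^j+1$ groups, each consisting of $k$ complete $k$-ary trees with $j$ levels.
Every inner node links to its children. Match the $k^j$ leaves of each group with
the $k^j$ other groups, and link each leaf to the $k$ roots of the group matched
with it. The wiring is strongly connected, and every root has in-degree $k^j$.
Inner nodes are stable, since their children have no other incoming links. A leaf
$x$ reaches the $k^t$ nodes of depth $t$ in its matched group in $t$ steps, for
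$1\le t\le j$. It reaches the $k^{j+t}$ nodes of depth $t$ in all the other groups
in $j+t$ steps. These layers partition the nodes, and $x$ itself belongs to the
last one. So $x$ is utopian.
\end{proof}

\section{Open Problems}
\label{sec:open}
We have shown that the diameter of a stable wiring can be as small as
$\log_k n+\log_k\log_k n+O(1)$, and that the largest possible diameter is
$\Theta(\sqrt{n/k})$. Finer questions remain at both ends of this range.

\subsection*{The Best Equilibria}
\begin{itemize}
\item[Q1] For fixed $k$, are there arbitrarily large stable wirings of diameter
$\log_k n+O(1)$?
\end{itemize}
By Theorem~\ref{thm:lower}, a constant fraction of the nodes of such a wiring would
be junctions. The wirings of Theorem~\ref{thm:conjecture} have only about $\sqrt n$
of them, which suggests a weaker question.
\begin{itemize}
\item[Q2] For fixed $k$, are there arbitrarily large stable wirings with
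$\Omega(n)$ junctions?
\end{itemize}

\subsection*{The Worst Equilibria}
We have not tried to optimize the constants in Section~\ref{sec:worst}.
\begin{itemize}
\item[Q3] For fixed $k$, does the largest diameter of a stable wiring, divided by
$\sqrt{n/k}$, converge as $n\to\infty$? If so, what is the limit?
\end{itemize}

\end{document}
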